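\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\step}[1]{\medskip\noindent$\rhd$ \textit{#1}}

\title[Planar shocks by vanishing damping]{Planar shocks of viscous conservation laws with space-periodic flux: a short proof by vanishing damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dalibard and Kang on the existence of standing shocks for multidimensional viscous scalar conservation laws with space-periodic flux. We work on the whole cylinder and add a small damping which pulls the solution towards the step function formed by the two end states. The required bounds, monotonicity and flux inequality then follow from one comparison principle and from the sign of the damping term. No boundary value problem, Harnack inequality or Krein--Rutman theorem enters the construction. We also give a short proof of their $L^1$ stability theorem, without its Lax conditions and its additional smoothness assumption.
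\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the standing shocks of the equation
\begin{equation}\label{main}
\partial_t u+\dv_x A(x,u)=\Delta u,\qquad t>0,\ x\in\R^N,
\end{equation}
whose flux $A\in W^{1,\infty}_{loc}(\T^N\times\R)^N$ is periodic in space, with $\T=\R/\Z$.

For a flux independent of $x$, planar shock profiles solve an ODE. Their stability has been studied by Osher and Ralston \cite{OR}, Goodman \cite{Go}, Freist\"uhler and Serre \cite{FS} and many others; see \cite{Serre}. For periodic fluxes, Dalibard \cite{D10} proved existence and stability when $N=1$, where ODE methods still apply. Dalibard and Kang \cite{DK} treated $N\ge2$ by exhausting $\R\times\T^{N-1}$ with finite cylinders, and we know of no other proof of their result. Finite cylinders are also used in the recent construction of fronts in a shear flow by Cai, Liu and Mei \cite{CLM}.

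The end states of the shocks are \emph{periodic solutions}, that is, weak solutions $v\in H^1\cap L^\infty(\T^N)$ of
\[
\cL v:=-\Delta v+\dv A(x,v)=0 .
\]
They were studied in \cite{D06}. Write $\mean{\cdot}$ for the average over $\T^N$. There is at most one periodic solution with a given average $p$ (this is reproved in Lemma \ref{lem:comp}). When it exists we call it $v(\cdot,p)$, and we set
\[
\bar A(p):=\mean{A(\cdot,v(\cdot,p))}.
\]
Let $\Omega:=\R\times\T^{N-1}$, with points $x=(x_1,x')$. As in \cite{DK}, all stationary solutions considered are bounded, and the axes are labelled so that the shock has direction $e_1$.

\begin{definition}
Let $v_\pm=v(\cdot,p_\pm)$ be periodic solutions with $p_+\ne p_-$. A \emph{stationary shock connecting $v_-$ to $v_+$} is a function $U\in H^1_{loc}\cap L^\infty(\Omega)$ such that $\cL U=0$ and
\begin{equation}\label{ends}
\lim_{x_1\to\pm\infty}\|(U-v_\pm)(x_1,\cdot)\|_{L^\infty(\T^{N-1})}=0 .
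\end{equation}
\end{definition}

Our purpose is a new proof of the main result of \cite{DK}.

\begin{theorem}[Existence; {\cite[Theorem 1.1]{DK}}]\label{thm:ex}
Let $A\in W^{1,\infty}_{loc}(\T^N\times\R)^N$, and let $v_\pm=v(\cdot,p_\pm)$ be periodic solutions with $p_+\neq p_-$. Suppose that the Rankine--Hugoniot and Oleinik conditions hold:
\begin{gather}
\bar A_1(p_-)=\bar A_1(p_+)=:\alpha,\label{RH}\\
(p_--p_+)\,(\bar A_1(p)-\alpha)<0\quad\text{for $p$ strictly between $p_+$ and $p_-$}.\label{Ol}
\end{gather}
Then there is a stationary shock connecting $v_-$ to $v_+$.
\end{theorem}

\begin{remark}
Condition \eqref{Ol} is needed only for those $p$ for which $v(\cdot,p)$ exists. The proof never differentiates $A$ in $x$. It applies unchanged if $A$ is measurable in $x$, and locally bounded and locally Lipschitz in $u$, uniformly in $x$.
\end{remark}

Replacing $u$ by $-u$ and $A(x,u)$ by $-A(x,-u)$ if necessary, we assume henceforth that $p_+<p_-$. We obtain the shock as a limit of translates of the solutions of
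\begin{equation}\label{damped}
\cL u_\eps=\eps\,(g-u_\eps)\quad\text{in }\Omega,\qquad
g:=\begin{cases}v_-&\text{if }x_1<0,\\ v_+&\text{if }x_1\ge0.\end{cases}
\end{equation}
This equation has a comparison principle. Hence $u_\eps$, like $g$, lies between $v_+$ and $v_-$ and decreases from one period to the next. The damping term is therefore a source for $x_1<0$ and a sink for $x_1>0$. So the flux through a cross-section rises from $\alpha$ and then falls back to $\alpha$, and it is at least $\alpha$ everywhere. By \eqref{Ol}, this excludes all intermediate end states in the limit.

These three properties of the approximate solutions (bounds, monotonicity, flux inequality) are the ones identified in \cite{DK}. The normalization by a cell average and the final use of \eqref{Ol} are also taken from there. What is new is the approximation \eqref{damped}, for which the three properties are immediate. For the Dirichlet problems of \cite{DK}, they are obtained from the whole family $v(\cdot,p)$, the Harnack inequality and $W^{2,q}$ estimates up to the boundary. Uniqueness there comes from the Krein--Rutman theorem, and a separate argument handles a transition layer that stays near the boundary. None of this is needed here. Damping is of course a classical device: \eqref{damped} is a resolvent equation, as in Crandall's treatment of conservation laws \cite{Cr}, and the limit $\eps\to0$ is in the spirit of Browder's approximation of fixed points \cite{Br} and of the vanishing discount method \cite{LPV}.

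The second theorem of \cite{DK} also has a short proof.

\begin{theorem}[Stability]\label{thm:stab}
Let $A\in W^{1,\infty}_{loc}(\T^N\times\R)^N$, and let $U$ be a stationary shock connecting $v_-$ to $v_+$. Let $u$ be the solution of \eqref{main} with initial datum
\[
u_0\in U+L^1(\Omega),\qquad v_+\le u_0\le v_- .
\]
There is a unique stationary shock $V\in U+L^1(\Omega)$ connecting $v_-$ to $v_+$ with $\int_\Omega(u_0-V)=0$, and
\[
\lim_{t\to\infty}\|u(t)-V\|_{L^1(\Omega)}=0 .
\]
In particular, $V=U$ if $\int_\Omega(u_0-U)=0$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.2]{DK} the flux belongs to $W^{3,\infty}_{loc}$, and Lax conditions are imposed when $\int_\Omega(u_0-U)\ne0$. Those conditions serve to construct $V$ beforehand, by a second elliptic approximation. Like \cite{D10,DK}, we follow the dynamical method of \cite{OR}. However, we compare the solution with its own time translates, so that $V$ is produced by the evolution. We keep the hypothesis $v_+\le u_0\le v_-$ of \cite{DK}.
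\end{remark}

We write $\tau_kf:=f(\cdot+ke_1)$ for $k\in\Z$, so that $\tau_k$ commutes with $\cL$, and $w^+:=\max(w,0)$. Functions on $\Omega$ are identified with functions on $\R^N$ that are periodic in $x'$. Convolutions are taken in $\R^N$, and $H_t$ is the heat kernel of $\R^N$.

Section \ref{sec:ex} contains the whole proof of Theorem \ref{thm:ex}. Section \ref{sec:order} shows that shocks are ordered, and Section \ref{sec:stab} deduces Theorem \ref{thm:stab}.

\section{Proof of Theorem \ref{thm:ex}}\label{sec:ex}

Fix $M\ge\max_\pm\|v_\pm\|_\infty$ and replace $A(x,r)$ by $A(x,\max(-M,\min(r,M)))$. This is harmless, because the shock we construct, and the periodic solutions to which we apply \eqref{Ol}, lie between $v_+$ and $v_-$. Thus \emph{$A$ is bounded, and Lipschitz in its second variable with some constant $L$}. We work in the class
\[
X:=\{u\in L^\infty(\Omega):\ \cL u\in L^\infty(\Omega)\},
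\]
where $\cL u$ is taken in the sense of distributions. If $u\in X$, then $\Delta u\in H^{-1}_{loc}$, so $u\in H^1_{loc}$.

\subsection{Construction of the damped solutions}

The two lemmas of this subsection are standard facts about $\cL$, which we prove for completeness. Given $u,v\in X$, we write
\begin{equation}\label{lin}
w:=u-v,\qquad A(x,u)-A(x,v)=b\,w\quad\text{with }|b|\le L .
\end{equation}
Part (i) below is a form of Kato's inequality \cite{Ka}. The test function is Trudinger's, from the proof of \cite[Theorem 10.7]{GT}.

\begin{lemma}[Comparison]\label{lem:comp}
Let $u,v\in X$ and $\eps>0$.
\begin{enumerate}
\item[(i)] $-\Delta w^++\dv(bw^+)\le \mathbf 1_{\{w>0\}}(\cL u-\cL v)$ in the sense of distributions.
\item[(ii)] If $\eps u+\cL u\le\eps v+\cL v$, then $u\le v$.
\item[(iii)] If $u,v$ are periodic solutions and $\mean u\le\mean v$, then $u\le v$.
\end{enumerate}
\end{lemma}

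\begin{proof}
For $\delta>0$ set $\theta_\delta:=w^+/(w^++\delta)$ and $\ell_\delta:=\log(1+w^+/\delta)$. Then
\[
(\nabla w-bw)\cdot\nabla\theta_\delta
=\delta\big(|\nabla\ell_\delta|^2-\theta_\delta\, b\cdot\nabla\ell_\delta\big)
\ge\tfrac\delta2\big(|\nabla\ell_\delta|^2-L^2\big).
\]
We test $-\Delta w+\dv(bw)=\cL u-\cL v$ against $\theta_\delta\phi$, where $0\le\phi\in C_c^\infty(\Omega)$, and find
\begin{equation}\label{test}
\int\theta_\delta(\nabla w-bw)\cdot\nabla\phi+\frac\delta2\int\big(|\nabla\ell_\delta|^2-L^2\big)\phi
\le\int(\cL u-\cL v)\,\theta_\delta\phi .
\end{equation}

(i) Drop the term $|\nabla\ell_\delta|^2$ and let $\delta\to0$.

(ii) By (i), $\eps\int w^+\phi\le\int w^+(\Delta\phi+b\cdot\nabla\phi)$. Since $w$ is bounded, a cut-off argument allows us to take $\phi=1/\cosh(\gamma x_1)$ with $\gamma>0$. As $|\phi'|\le\gamma\phi$ and $|\phi''|\le\gamma^2\phi$, we get
\[
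(\eps-\gamma^2-L\gamma)\int_\Omega w^+\phi\le0 .
\]
Taking $\gamma$ small gives $w^+=0$.

(iii) Inequality \eqref{test} holds on $\T^N$ with $\phi=1$, and gives $\|\nabla\ell_\delta\|_{L^2(\T^N)}\le L$. Every $\ell_\delta$ vanishes on $\{w\le0\}$, which has positive measure because $\mean w\le0$. By Poincar\'e's inequality, $\ell_\delta$ stays bounded in $L^2(\T^N)$ as $\delta\to0$. Since $\ell_\delta\to\infty$ on $\{w>0\}$, this set is negligible.
\end{proof}

\begin{lemma}[Compactness and solvability]\label{lem:solve}\leavevmode
\begin{enumerate}
\item[(i)] Every $u\in X$ is uniformly continuous, with a modulus depending only on $A$ and on a bound for $\|u\|_\infty+\|\cL u\|_\infty$.
\item[(ii)] For $\eps>0$ and $f\in L^\infty(\Omega)$, the equation $\eps u+\cL u=f$ has a unique solution $u\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\eps-\Delta$ is injective on tempered distributions. Its fundamental solution $G_\eps=\int_0^\infty e^{-\eps t}H_t\,dt$ belongs to $W^{1,1}(\R^N)$, since $\|\nabla H_t\|_{L^1}=Ct^{-1/2}$. For bounded $u$ and $f$, the equation $\eps u+\cL u=f$ is therefore equivalent to
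\[
u=Tu,\qquad Tu:=G_\eps*f-\sum_{i=1}^N\partial_iG_\eps*A_i(\cdot,u).
\]
Translations are continuous in $L^1$. Hence $Tu$ has a bound and a modulus of continuity that depend only on $\eps$ and on bounds for $f$ and $A$. Taking $\eps=1$ and $f=u+\cL u$ proves (i).

For (ii), the functions on $\Omega$ with this bound and this modulus form a convex set, which is compact for locally uniform convergence. The map $T$ sends this set into itself, and is continuous on it by dominated convergence. The Schauder--Tychonoff theorem gives a fixed point. Uniqueness follows from Lemma \ref{lem:comp}(ii).
\end{proof}

With $f=\eps g$, we obtain the solution $u_\eps\in X$ of \eqref{damped}.

\subsection{Properties of the damped solutions}

For $u\in X$, the flux through the cross-sections of $\Omega$ is the distribution on $\R$ given by
\[
F[u]:=\int_{\T^{N-1}}A_1(x,u)\,dx'-\frac{d}{dx_1}\int_{\T^{N-1}}u\,dx' .
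\]
It is a Lipschitz function, because
\begin{equation}\label{balance}
\frac{d}{dx_1}F[u]=\int_{\T^{N-1}}\cL u\,dx' .
\end{equation}
For a periodic solution it is constant, and averaging over a period gives
\begin{equation}\label{perflux}
F[v(\cdot,p)]=\bar A_1(p).
\end{equation}

We shall use two simple observations. First, if $u_n\to u$ locally uniformly, then $\cL u_n\to\cL u$ and $F[u_n]\to F[u]$ in the sense of distributions. Second, if $u\in X$ and $\tau_1u\le u$, then the sequence $(\tau_ku)_{k\in\Z}$ is monotone, bounded and equicontinuous. It therefore converges locally uniformly as $k\to\pm\infty$. The limits are $\Z^N$-periodic, and we denote them by $\tau_{\pm\infty}u$.

\begin{lemma}\label{lem:key}
For every $\eps>0$,
\[
v_+\le\tau_1u_\eps\le u_\eps\le v_-,\qquad
\tau_{\pm\infty}u_\eps=v_\pm,\qquad
F[u_\eps]\ge\alpha .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:comp}(iii) we have $v_+\le v_-$, and so $v_+\le\tau_1g\le g\le v_-$. These four functions are the images of $v_+$, $\tau_1u_\eps$, $u_\eps$, $v_-$ under $u\mapsto u+\eps^{-1}\cL u$. The first claim thus follows from Lemma \ref{lem:comp}(ii).

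Let $k\to\pm\infty$ in $\eps\tau_ku_\eps+\cL\tau_ku_\eps=\eps\tau_kg$. We see that $\tau_{\pm\infty}u_\eps$ solves $\eps u+\cL u=\eps v_\pm$. So does $v_\pm$, and uniqueness gives the second claim.

By \eqref{balance},
\[
\frac{d}{dx_1}F[u_\eps]=\eps\int_{\T^{N-1}}(g-u_\eps)\,dx' .
\]
The first claim shows that $F[u_\eps]$ is nondecreasing on $(-\infty,0]$ and nonincreasing on $[0,\infty)$. Its limits at $\pm\infty$ both equal $\alpha$, since by the second claim, \eqref{perflux} and \eqref{RH},
\[
F[u_\eps](\cdot+k)=F[\tau_ku_\eps]\longrightarrow F[v_\pm]=\alpha\qquad(k\to\pm\infty)
\]
in the sense of distributions. Hence $F[u_\eps]\ge\alpha$.
\end{proof}

\subsection{The limit $\eps\to0$}\leavevmode

\step{First step: Normalization.}
Fix $\bar p\in(p_+,p_-)$ and set $m(u):=\int_{(0,1)\times\T^{N-1}}u$. Since $m(\tau_ku_\eps)\to p_\pm$ as $k\to\pm\infty$, some translate $U_\eps=\tau_{k_\eps}u_\eps$ satisfies
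\[
m(\tau_1U_\eps)\le\bar p\le m(U_\eps).
\]
We have $|U_\eps|\le M$ and $|\cL U_\eps|\le2M\eps$ on all of $\Omega$, whatever $k_\eps$ is. By Lemma \ref{lem:solve}(i), $U_\eps$ converges locally uniformly along a sequence $\eps\to0$. By Lemma \ref{lem:key}, the limit $U$ satisfies
\[
\cL U=0,\qquad v_+\le\tau_1U\le U\le v_-,\qquad F[U]\ge\alpha,\qquad m(\tau_1U)\le\bar p\le m(U).
\]

\step{Second step: End states.}
The functions $\tau_{\pm\infty}U$ are periodic solutions lying between $v_+$ and $v_-$. Their averages $q_\pm$ satisfy
\[
p_+\le q_+\le\bar p\le q_-\le p_-,\qquad \bar A_1(q_\pm)=F[\tau_{\pm\infty}U]\ge\alpha .
\]
Condition \eqref{Ol} forces $q_\pm=p_\pm$, and hence $\tau_{\pm\infty}U=v_\pm$. Thus $\tau_kU\to v_\pm$ uniformly on $[0,1]\times\T^{N-1}$ as $k\to\pm\infty$, which is \eqref{ends}. Theorem \ref{thm:ex} is proved. \qed

\section{Ordering of stationary shocks}\label{sec:order}

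Theorem \ref{thm:stab} concerns an arbitrary shock, so we need the following lemma. The statement and the idea of the proof come from \cite[Section 3]{DK}. We use a consequence of the Harnack inequality \cite[Theorem 8.20]{GT}: if $b$ is bounded, a nonnegative $H^1_{loc}$ solution of $-\Delta z+\dv(bz)=0$ in $\R^N$ is either identically zero or everywhere positive.

\begin{lemma}\label{lem:order}
Let $U$ and $V$ be stationary shocks connecting $v_-$ to $v_+$. Then $U\le V$ or $V\le U$. Moreover, $v_+\le\tau_1U\le U\le v_-$, and $\tau_kU-U\in L^1(\Omega)$ for all $k\in\Z$.
\end{lemma}

\begin{proof}
Truncate $A$ as in Section \ref{sec:ex}, with $M$ also larger than $\|U\|_\infty$ and $\|V\|_\infty$. Let $w=U-V$, and let $b$ be as in \eqref{lin}. By Lemma \ref{lem:comp}(i), $\mu:=\Delta w^+-\dv(bw^+)$ is a nonnegative measure. Take smooth functions $\phi_n(x_1)\ge0$, bounded in $C^2$, equal to $1$ on $[-n,n]$ and supported in $[-n-1,n+1]$. By \eqref{ends},
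\[
\int_\Omega\phi_n\,d\mu=\int_\Omega w^+(\phi_n''+b_1\phi_n')\le C\sup_{|x_1|\ge n}|w|\longrightarrow0 .
\]
Hence $\mu=0$, and either $w^+\equiv0$ or $w^+>0$ everywhere. This proves the first claim.

Applying it to $U$ and $\tau_1U$, we see that $\tau_kU$ is monotone in $k$. Its limits as $k\to\pm\infty$ are $v_\pm$, and $p_+<p_-$. So it is nonincreasing and lies between $v_+$ and $v_-$. Finally,
\[
\int_\Omega|U-\tau_1U|=\sum_{k\in\Z}\big(m(\tau_kU)-m(\tau_{k+1}U)\big)=p_--p_+ ,
\]
and the last claim follows by the triangle inequality.
\end{proof}

\section{$L^1$ stability of stationary shocks}\label{sec:stab}

We keep the truncated flux of Section \ref{sec:ex}. For $f\in L^\infty(\Omega)$, Picard iteration in Duhamel's formula
\[
S_tf=H_t*f-\sum_{i=1}^N\int_0^t\partial_iH_{t-s}*A_i(\cdot,S_sf)\,ds
\]
gives the unique weak solution $S_tf$ of \eqref{main} with datum $f$ that is bounded on finite time intervals. The stationary solutions are the common fixed points of the semigroup $(S_t)$. As in Lemma \ref{lem:solve}, the formula shows that the functions $S_1f$ with $|f|\le M$ are equicontinuous.

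The difference of two solutions solves $\partial_tw-\Delta w+\dv(bw)=0$, with $b=b(t,x)$ bounded and measurable. By Aronson's theory \cite{Ar}, such an equation has a strictly positive fundamental solution $\Gamma(t,x;0,y)$, with Gaussian bounds, which represents its bounded weak solutions. Also $\int_{\R^N}\Gamma\,dx=1$, because constants solve the adjoint equation. Let $t>0$ and $f_1,f_2\in L^\infty(\Omega)$. Summing $\Gamma$ over the periods in $x'$ gives a kernel $K$, depending on $t,f_1,f_2$, such that
\[
S_tf_1-S_tf_2=\int_\Omega K(\cdot,y)\,(f_1-f_2)(y)\,dy,\qquad K>0,\qquad\int_\Omega K(x,y)\,dx=1 .
\]
The following familiar properties can be read off from this formula.
\begin{enumerate}
\item[(a)] If $f_1\le f_2$, then $S_tf_1\le S_tf_2$.
\item[(b)] If $f_1-f_2\in L^1(\Omega)$, then $\|S_tf_1-S_tf_2\|_{L^1}\le\|f_1-f_2\|_{L^1}$. The inequality is strict unless $f_1\le f_2$ or $f_2\le f_1$.
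\item[(c)] If $f_1-f_2\in L^1(\Omega)$, then $\int_\Omega(S_tf_1-S_tf_2)=\int_\Omega(f_1-f_2)$.
\end{enumerate}

Now let $U$ and $u_0$ be as in Theorem \ref{thm:stab}. By (a) and Lemma \ref{lem:order}, both $S_tu_0$ and all shocks connecting $v_-$ to $v_+$ lie between $v_+$ and $v_-$. So the truncation has no effect, and $u(t)=S_tu_0$.

\step{First step: Compactness of the trajectory.}
For $k\ge1$, set
\[
u_0^k:=\max\big(\tau_kU,\ \min(u_0,\tau_{-k}U)\big).
\]
Since $\tau_kU\le U\le\tau_{-k}U$, we have $|u_0^k-u_0|\le|U-u_0|\in L^1$. Since $\tau_{\pm k}U\to v_\pm$ and $v_+\le u_0\le v_-$, we have $u_0^k\to u_0$ almost everywhere. By (b) and dominated convergence,
\begin{equation}\label{approx}
\sup_{t\ge0}\|S_tu_0^k-S_tu_0\|_{L^1}\le\|u_0^k-u_0\|_{L^1}\longrightarrow0 .
\end{equation}
For fixed $k$, the functions $S_tu_0^k-U$, $t\ge1$, are equicontinuous. By (a), they lie between the integrable functions $\tau_kU-U$ and $\tau_{-k}U-U$. They therefore form a relatively compact subset of $L^1(\Omega)$. By \eqref{approx}, the set $\{u(t)-U:t\ge1\}$ is totally bounded in $L^1(\Omega)$.

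Choose $t_n\to\infty$ and $V\in U+L^1(\Omega)$ with $\|u(t_n)-V\|_{L^1}\to0$. Then $v_+\le V\le v_-$, and (c) gives $\int_\Omega(V-U)=\int_\Omega(u_0-U)$.

\step{Second step: The limit is stationary.}
We use the classical fact that a contraction semigroup acts isometrically on an $\omega$-limit set \cite{DS}. Explicitly, for $h>0$ the function $d(t):=\|u(t+h)-u(t)\|_{L^1}$ is finite and nonincreasing by (b), so that
\[
\|S_hV-V\|_{L^1}=\lim_{n\to\infty}d(t_n)=\lim_{n\to\infty}d(t_n+1)=\|S_1S_hV-S_1V\|_{L^1}.
\]
By the strict part of (b), $S_hV-V$ has a constant sign. Its integral is zero, by (c) applied to $V$ and $U$. Hence $S_hV=V$ for every $h>0$, that is, $\cL V=0$.

\step{Third step: Conclusion.}
The function $V-U$ is integrable, and it is uniformly continuous by Lemma \ref{lem:solve}(i). So it tends to zero uniformly as $|x_1|\to\infty$, and $V$ is a shock connecting $v_-$ to $v_+$. By (b), $\|u(t)-V\|_{L^1}$ is nonincreasing. It tends to zero along $(t_n)$, and hence as $t\to\infty$. Finally, two shocks with these end states are ordered by Lemma \ref{lem:order}, so they coincide if their difference has integral zero. This gives the uniqueness of $V$ and proves Theorem \ref{thm:stab}. \qed

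\begin{thebibliography}{99}

\bibitem{Ar} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{22} (1968), 607--694.

\bibitem{Br} F. E. Browder, \emph{Convergence of approximants to fixed points of nonexpansive nonlinear mappings in Banach spaces}, Arch. Rational Mech. Anal. \textbf{24} (1967), 82--90.

\bibitem{CLM} Y. Cai, C. Liu and M. Mei, \emph{Cylindrical wave fronts for scalar viscous conservation laws in cylinder}, Parts I and II, arXiv:2612.12252 and arXiv:2612.12260.

\bibitem{Cr} M. G. Crandall, \emph{The semigroup approach to first order quasilinear equations in several space variables}, Israel J. Math. \textbf{12} (1972), 108--132.

\bibitem{DS} C. M. Dafermos and M. Slemrod, \emph{Asymptotic behavior of nonlinear contraction semigroups}, J. Funct. Anal. \textbf{13} (1973), 97--106.

\bibitem{D06} A.-L. Dalibard, \emph{Homogenization of a quasilinear parabolic equation with vanishing viscosity}, J. Math. Pures Appl. (9) \textbf{86} (2006), 133--154.

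\bibitem{D10} A.-L. Dalibard, \emph{Long time behavior of parabolic scalar conservation laws with space periodic flux}, Indiana Univ. Math. J. \textbf{59} (2010), 257--300; see also arXiv:0812.1627.

\bibitem{DK} A.-L. Dalibard and M.-J. Kang, \emph{Existence and stability of planar shocks of viscous scalar conservation laws with space-periodic flux}, J. Math. Pures Appl. (9) \textbf{107} (2017), 336--366; arXiv:1603.05087.

\bibitem{FS} H. Freist\"uhler and D. Serre, \emph{$L^1$ stability of shock waves in scalar viscous conservation laws}, Comm. Pure Appl. Math. \textbf{51} (1998), 291--301.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Go} J. Goodman, \emph{Stability of viscous scalar shock fronts in several dimensions}, Trans. Amer. Math. Soc. \textbf{311} (1989), 683--695.

\bibitem{Ka} T. Kato, \emph{Schr\"odinger operators with singular potentials}, Israel J. Math. \textbf{13} (1972), 135--148.

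\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, \emph{Homogenization of Hamilton--Jacobi equations}, unpublished manuscript, 1987.

\bibitem{OR} S. Osher and J. Ralston, \emph{$L^1$ stability of travelling waves with applications to convective porous media flow}, Comm. Pure Appl. Math. \textbf{35} (1982), 737--749.

\bibitem{Serre} D. Serre, \emph{$L^1$-stability of nonlinear waves in scalar conservation laws}, Handbook of Differential Equations: Evolutionary Equations, Vol.~I, North-Holland, Amsterdam, 2004, pp.~473--553.

\end{thebibliography}

\end{document}
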